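# A short proof of the unrestricted fast Johnson–Lindenstrauss theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ailon and Liberty proved that $O(\delta^{-4}\log N\log^4 n)$ random rows of an $n\times n$ Hadamard matrix, with random column signs, embed any $N$ vectors with distortion $1\pm O(\delta)$. We give a complete proof in two short lemmas, with a better dependence on $\delta$. The only concentration result we quote is Hoeffding's inequality. The main idea is that the even moments of the error can only increase when a randomly signed vector is replaced by a random *sparse* vector with the same coordinate variances.

## 1. The theorem

Logarithms are natural unless marked otherwise. Let $n\ge2$, and let $H\in\{-1,1\}^{n\times n}$ satisfy $H^{\mathsf T}H=nI$. Choose $i_1,\dots,i_k$ independently and uniformly from $[n]=\{1,\dots,n\}$. Let $\Phi$ consist of rows $i_1,\dots,i_k$ of $H$, and put
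$$A=\Phi/\sqrt k,\qquad Q(x)=\|Ax\|_2^2-\|x\|_2^2 .$$
Let $b$ be uniform on $\{-1,1\}^n$ and independent of $\Phi$. Write $D_b$ for the diagonal matrix with diagonal $b$, and $\|x\|_0$ for the number of nonzero coordinates of $x$.

**Theorem.** *There is an absolute constant $C$ such that the following holds. Let $N\ge2$, let $0<\delta,\eta\le\frac12$, and suppose that*
$$k\ge C\,\delta^{-2}\log(N/\eta)\,\log^2 n\,\log^2(n/\delta).$$
*Then, with probability at least $0.99$, the matrix $\Phi$ has the following property. For every set $Y\subset\mathbb R^n$ of at most $N$ vectors, with probability at least $1-\eta$ over $b$,*
$$(1-\delta)\|y\|_2^2\le\|AD_by\|_2^2\le(1+\delta)\|y\|_2^2\qquad\text{for all }y\in Y.$$

Take $\eta=0.02$. Since $\log(n/\delta)\le 2\delta^{-1}\log n$, it suffices to have $k=O(\delta^{-4}\log N\log^4n)$. As $D_by=D_yb$, this is the main theorem of Ailon and Liberty [3, Theorem 3.1]. The matrix and the probabilities are the same, and the good event for $\Phi$ does not depend on $Y$. For $\delta\ge1/n$ our bound is $O(\delta^{-2}\log N\log^4 n)$.

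For the Walsh–Hadamard matrix, $y\mapsto AD_by$ takes $O(n\log n+k)$ operations, which is $O(n\log n)$ whenever the dimension is reduced. To preserve pairwise distances, apply the theorem to the set of differences.

## 2. Previous work and what is new

Ailon and Chazelle [2] introduced fast Johnson–Lindenstrauss transforms. Before [3], running time $O(n\log n)$ was known only for $\log N$ up to about $n^{1/2}$. The proof in [3] adapts the argument of Rudelson and Vershynin [12], which uses symmetrization, Gaussian comparison, Dudley's inequality and two covering estimates. It then splits each vector into large and small coordinates and applies Talagrand's concentration inequality twice.

The standard proof today goes through the *restricted isometry property* (RIP) of order $r$ and level $\varepsilon$. This means that $|Q(x)|\le\varepsilon\|x\|_2^2$ whenever $\|x\|_0\le r$.

- **Signs.** Krahmer and Ward [10] showed that RIP of order $C\log(N/\eta)$ and level $\delta/4$ gives the embedding property. This yields $k=O(\delta^{-2}\log N\log^4n)$. Mendelson [11] treats general sets by decoupling, nets and chaining.
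- **Rows.** The RIP bound of [12] was refined or simplified in [5, 7, 8], among others. Haviv and Regev [8] give an elementary proof for $k=O(\varepsilon^{-4}r\log^2(r/\varepsilon)\log n)$, and a longer one with nearly quadratic dependence on $1/\varepsilon$. Burstein, Iosevich and Krause [6] recently obtained $k=O_\varepsilon(r\log(2r)\log(2en/r))$ by counting the correction records of an entropic descent algorithm. They remark that a lighter version of their argument gives $O_\varepsilon(r\log^2n)$.

Combined with [10], the last two papers give fewer logarithmic factors than our theorem. **Our contribution is the simplicity of the proof, and we claim no new bound on $k$.** The simplest complete earlier proof we know is [8, Section 3] followed by [10]. We simplify both halves.

| | Earlier proof | This proof |
|---|---|---|
| Signs | Sort the coordinates into blocks and split the error into three terms. Estimate an operator norm, a Frobenius norm and a vector norm. Apply the Hoeffding and Hanson–Wright inequalities. | One moment comparison with a sparse random vector, by the binomial theorem. |
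| Rows | Build disjoint level sets from tuples of approximants. Truncate on each level set and treat exceptional rows separately. This gives $\varepsilon^{-4}$. | One telescoping sum of soft-thresholded approximants, with no case analysis. This gives $\varepsilon^{-2}$ up to logarithms. |

To our knowledge, the sparse comparison in Lemma 1 is new. It also reproves the general Krahmer–Ward theorem, up to constants (Section 6). Comparing moments one coordinate at a time is a classical device. Achlioptas [1], for example, uses moment comparison to pass from signs to Gaussians.

Lemma 2 is a streamlined chaining argument built from known tools. It uses Maurey's empirical method, as in [12], and chains directly without Gaussian processes, as in [5, 8]. Its deviation inequality is the self-normalized one of Bercu and Touati [4], which we reprove. The simplification comes from combining that inequality with soft thresholding.

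The two halves meet at the following condition:
$$|Q(x)|\le\varepsilon\Big(1+\frac{\|x\|_0}{p}\Big)\|x\|_2^2\qquad\text{for all }x\in\mathbb R^n. \tag{R}$$

## 3. Random signs

**Lemma 1.** *Let $p\ge2$ be an even integer. Let $Q(x)=\sum_{j\ne l}M_{jl}x_jx_l$ be any real quadratic form with zero diagonal that satisfies (R). Then, for every unit vector $y$,*
$$\mathbb P\big(|Q(D_by)|>25\varepsilon\big)\le e^{-p}.$$

*Proof.* Let $W_1,\dots,W_n$ be independent symmetric random variables, independent of $b$, with
$$|W_j|=\begin{cases}\sqrt{y_j^2+1/p}&\text{with probability }q_j=\dfrac{y_j^2}{y_j^2+1/p},\\[2mm] 0&\text{otherwise.}\end{cases}$$
Then $\mathbb EW_j^2=y_j^2$. By Jensen's inequality, $\mathbb EW_j^m\ge y_j^m=\mathbb E(b_jy_j)^m$ for every even $m$.

Because its diagonal vanishes, $Q$ has the form $u+vx_j$ once all coordinates but $x_j$ are fixed. For a bounded symmetric random variable $X$,
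$$\mathbb E(u+vX)^p=\sum_{m\text{ even}}\binom pm u^{p-m}v^m\,\mathbb EX^m ,$$
and every coefficient is nonnegative because $p$ is even. Replacing $b_jy_j$ by $W_j$ for $j=1,\dots,n$ in turn, each time conditioning on the other coordinates, therefore gives
$$\mathbb E\,Q(D_by)^p\le\mathbb E\,Q(W)^p .$$

Let $T=\|W\|_0$. Then $\|W\|_2^2\le1+T/p$. By (R) and the inequality $(1+t)/2\le e^{(t-1)/2}$,
$$|Q(W)|\le\varepsilon(1+T/p)^2\le4\varepsilon\,e^{T/p-1}.$$
Since $\sum_jq_j\le\sum_jpy_j^2=p$, we have
$$\mathbb Ee^T=\prod_j\big(1+(e-1)q_j\big)\le e^{(e-1)p}.$$
Hence $\mathbb E\,Q(W)^p\le(4e^{e-2}\varepsilon)^p\le(9\varepsilon)^p$. Markov's inequality bounds the required probability by $(9/25)^p\le e^{-p}$. ∎

## 4. Random rows

We return to $Q(x)=\|Ax\|_2^2-\|x\|_2^2$.

**Lemma 2.** *Let $0<\varepsilon\le1$ and $p>0$. Put $L=\lceil\log(4n)\rceil$ and $S=\lceil\log_2(16n/\varepsilon)\rceil$. If*
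$$k\ge1536\,\varepsilon^{-2}p\,L^2S^2,$$
*then (R) holds with probability at least $0.99$.*

*Proof.* We view vectors as functions on $[n]$, with pointwise operations, and write
$$\mu(h)=\frac1n\sum_{i=1}^nh(i),\qquad \nu(h)=\frac1k\sum_{l=1}^kh(i_l).$$
By homogeneity it suffices to prove (R) for $\|x\|_1=1$. For such $x$, the function $f=|Hx|$ satisfies
$$0\le f\le1,\qquad \mu(f^2)=\|x\|_2^2\ge 1/n,\qquad \nu(f^2)-\mu(f^2)=Q(x).$$

**Step 1: one fixed function.** For all real $t$ we have $e^{t-t^2/2}\le1+t+t^2/2$. This follows from $t-t^2/2\le\log(1+t)$ when $t\ge0$, and from $e^t\le1+t+t^2/2$ when $t\le0$. So, for a fixed $h:[n]\to\mathbb R$,
$$\mathbb E\,e^{k\,\nu(h-h^2/2)}=\big(\mu(e^{h-h^2/2})\big)^k\le e^{k\,\mu(h+h^2/2)}.$$
Let $\theta,u>0$. Apply this to $\pm\theta h$ and use Markov's inequality. With probability at least $1-2e^{-u}$,
$$|\nu(h)-\mu(h)|\le\frac\theta2\big(\mu(h^2)+\nu(h^2)\big)+\frac u{\theta k}. \tag{1}$$

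**Step 2: approximation from below.** For each integer $s\ge0$, let $G_s$ be the set of functions
$$\big(\max\{|Hz|-2^{-s},\,0\}\big)^2,$$
where $z$ is an average of $2L4^s$ vectors from $\{\pm e_1,\dots,\pm e_n\}$, with repetition allowed. These sets are deterministic. We have $G_0=\{0\}$ and
$$|G_s|\le(2n)^{2L4^s}\le e^{2L^24^s}.$$
We claim that for each $f$ as above there is $g_s\in G_s$ with
$$0\le f^2-g_s\le4\cdot2^{-s}f\qquad\text{pointwise}. \tag{2}$$

To see this, let $z$ be the average of $2L4^s$ independent vectors, each equal to $\operatorname{sign}(x_j)e_j$ with probability $|x_j|$. Then $\mathbb Ez=x$. Hoeffding's inequality [9] says that an average of $m$ independent $[-1,1]$-valued variables differs from its mean by more than $t$ with probability at most $2e^{-mt^2/2}$. Thus
$$\mathbb P\big(\|Hz-Hx\|_\infty>2^{-s}\big)\le2ne^{-L}<1 .$$
Fix $z$ outside this event and put $a=\max\{|Hz|-2^{-s},0\}$. Then $0\le a\le f$ and $f-a\le2\cdot2^{-s}$. Since $f^2-a^2=(f-a)(f+a)$, the function $g_s=a^2$ satisfies (2).

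**Step 3: telescoping.** For $1\le s\le S$, apply (1) to every difference $h=g-g'$ with $g\in G_s$ and $g'\in G_{s-1}$, taking
$$\theta=\frac{4^s\varepsilon}{256\,S},\qquad u=3L^24^s .$$
There are at most $e^{2.5L^24^s}$ differences at scale $s$. Since $L\ge3$, all these inequalities hold together except with probability at most $\sum_{s\ge1}2e^{-L^24^s/2}<0.01$. Assume that they hold.

Take any $x$ with $\|x\|_1=1$, and choose $g_0=0,g_1,\dots,g_S$ as in (2). Both $g_s$ and $g_{s-1}$ lie between $f^2-8\cdot2^{-s}f$ and $f^2$. Hence $h_s=g_s-g_{s-1}$ satisfies $4^sh_s^2\le64f^2$, and (1) gives
$$|\nu(h_s)-\mu(h_s)|\le\frac{\varepsilon}{8S}\big(\mu(f^2)+\nu(f^2)\big)+\frac{768\,SL^2}{\varepsilon k}.$$
By the assumption on $k$, the last term is at most $\varepsilon/(2pS)$.

Now $f^2=h_1+\dots+h_S+(f^2-g_S)$, and by (2),
$$0\le f^2-g_S\le4\cdot2^{-S}\le\frac{\varepsilon}{4n}\le\frac\varepsilon4\|x\|_2^2 .$$
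Summing, and using $\mu(f^2)+\nu(f^2)=2\|x\|_2^2+Q(x)$, we get
$$|Q(x)|\le\frac\varepsilon8\big(2\|x\|_2^2+|Q(x)|\big)+\frac\varepsilon{2p}+\frac\varepsilon4\|x\|_2^2\le\frac12|Q(x)|+\frac\varepsilon2\Big(\|x\|_2^2+\frac1p\Big).$$
So $|Q(x)|\le\varepsilon(\|x\|_2^2+1/p)$. This implies (R), because $1=\|x\|_1^2\le\|x\|_0\|x\|_2^2$. ∎

## 5. Proof of the theorem

Let $\varepsilon=\delta/25$, and let $p$ be the least even integer with $p\ge\log(N/\eta)$. Then $p=O(\log(N/\eta))$, $L=O(\log n)$ and $S=O(\log(n/\delta))$. For a suitable $C$, Lemma 2 shows that (R) holds with probability at least $0.99$. Fix any $\Phi$ for which it holds.

The columns of $A$ are unit vectors, so $Q$ has zero diagonal. Apply Lemma 1 to $y/\|y\|_2$ for each nonzero $y\in Y$. Since $\|D_by\|_2=\|y\|_2$, the required inequality fails for that $y$ with probability at most $e^{-p}\le\eta/N$. A union bound over $Y$ completes the proof. ∎

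## 6. Complements

Nothing in this section is needed for the proof above.

**Sampling without replacement.** The theorem also holds for $k\le n$ distinct random rows. Independence of the rows was used only for the equality in Step 1. For distinct rows, Maclaurin's inequality gives $\mathbb E\prod_l\varphi(i_l)\le\mu(\varphi)^k$ for every $\varphi\ge0$, which is all that step needs.

**The conditional form in [3].** Theorem 3.1 of [3] is phrased for any fixed $\Phi$ satisfying
$$\sup_{\|w\|_2\le1,\ \|w\|_\infty\le r^{-1/2}}\big\|D_w(A^{\mathsf T}A-I)D_w\big\|\le\frac{\varepsilon}{r},$$
where $r=\lceil\delta^{-2}\log N\rceil$ and $\varepsilon=O(\delta)$. (Display (3.1) there omits the factor $\delta$, but the estimate of the sparse part uses it.)

Given $x$, let $w$ be the indicator of its support divided by $\sqrt{\max\{r,\|x\|_0\}}$. This gives
$$|Q(x)|\le\varepsilon\max\{1,\|x\|_0/r\}\,\|x\|_2^2.$$
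For $\eta=0.02$ our $p$ is $O(r)$, so (R) holds at level $O(\delta)$. Thus Lemma 1 alone proves the conditional statement.

**The Krahmer–Ward theorem.** Let $p\ge2$ be even, and let $A$ be any real matrix with RIP of order $2p$ and level $\varepsilon$. Every principal submatrix of $M=A^{\mathsf T}A-I$ of size at most $2p$ then has norm at most $\varepsilon$. Write $x$ as a sum of $m=\lceil\|x\|_0/p\rceil$ vectors $x^{(1)},\dots,x^{(m)}$ with disjoint supports of size at most $p$. Then
$$|Q(x)|\le\sum_{j,l}\big|\langle x^{(j)},Mx^{(l)}\rangle\big|\le\varepsilon\Big(\sum_j\|x^{(j)}\|_2\Big)^2\le\varepsilon m\|x\|_2^2,$$
so (R) holds. Deleting the diagonal of $M$ changes $Q(x)$ by at most $\varepsilon\|x\|_2^2$. Lemma 1 therefore applies to the remaining form with $2\varepsilon$ in place of $\varepsilon$, and
$$\mathbb P\Big(\big|\|AD_by\|_2^2-1\big|>51\varepsilon\Big)\le e^{-p}\qquad\text{for every unit vector }y.$$
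After a union bound, this is the main theorem of [10] up to absolute constants. So Lemma 1 can also replace [10] when the sharper RIP bounds of [6, 8] are used.
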